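\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Failure of numerical nonvanishing]{On the failure of numerical nonvanishing for\\ generalized log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

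\begin{abstract}
Han and Liu conjectured that a pseudo-effective generalized log canonical divisor is numerically equivalent to an effective $\RR$-Cartier divisor, and proved this for surfaces. We show that the conjecture is false in every dimension $n\geq 3$. It fails for nef Cartier divisors on log canonical varieties with trivial canonical class, on varieties with a single singular point, and in every Kodaira dimension less than $n$.

For non-uniruled varieties of any dimension, we use the recent generalised abundance theorem to determine exactly when numerical nonvanishing holds. We deduce that it holds on such varieties if the divisor is nef and the non-rational singularities are isolated. Neither of these two conditions can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalized polarized pair, in the sense of Birkar and Zhang \cite{BZ16}, carries a nef part in addition to a boundary. The nef part may be a non-torsion line bundle of degree zero on an elliptic curve, so nonvanishing can be expected for such pairs only up to numerical equivalence. Building on a question of Birkar and Hu \cite[Question~3.5]{BH14}, Han and Liu proposed the following statement.

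\begin{conj}[Numerical Nonvanishing, {\cite[Conjecture~1.2]{HL20}}]\label{conj}
Let $(X,B+\bfM)$ be a projective generalized lc pair whose nef part $\bfM$ is an $\RR_{>0}$-linear combination of nef Cartier b-divisors. If $K_X+B+\bfM_X$ is pseudo-effective, then it is num-effective, that is, numerically equivalent to an effective $\RR$-Cartier $\RR$-divisor.
\end{conj}

The main theorem of \cite{HL20} establishes Conjecture~\ref{conj} for surfaces, with no further condition on the singularities. The same paper proves it for threefolds with rational singularities, after replacing $\bfM$ by $t\bfM$ for a suitable $t\in[0,1]$. Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie \cite{LMPTX23} proved that a nef divisor $-(K_X+B)$ is num-effective when $(X,B)$ is an lc threefold that is $\QQ$-factorial or has rational singularities. Birkar and Chen \cite{BC15} treated klt pairs whose adjoint divisor is big over an abelian variety. For klt pairs with $K_X+B$ pseudo-effective, Lazi\'c and Peternell \cite{LP20} formulated the Generalised Abundance Conjecture, which is proved in a recent preprint of OpenAI \cite{OAI26c}.

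Our main result decides Conjecture~\ref{conj} in all the remaining dimensions.

\begin{thm}\label{thm: main}
Conjecture~\ref{conj} is false in every dimension $n\geq3$. Thus, by \cite{HL20}, it holds in dimension $n$ if and only if $n\leq 2$.
\end{thm}

We give two kinds of counterexample. In the first there is no boundary, and all the divisors involved are nef and Cartier. By the Kodaira dimension of a singular variety we always mean that of a resolution.

\begin{thm}\label{thm: nef}
Let $n\geq3$ and $\kappa\in\{-\infty,0,\dots,n-1\}$. There are a projective lc variety $X$ of dimension $n$ and Kodaira dimension $\kappa$, with $K_X$ nef and Cartier, and a nef Cartier divisor $M$ on $X$, such that $K_X+tM$ is not num-effective for any real number $t>0$. Moreover:
\begin{enumerate}
\item[(i)] if $\kappa=-\infty$, one can arrange that $K_X\sim0$ and that the numerical dimension $\nu(M)$ is any given integer between $1$ and $n-1$;
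\item[(ii)] if $\kappa\leq2$, one can arrange that the singular locus of $X$ is an elliptic curve.
\end{enumerate}
\end{thm}

In the second the singular locus is as small as possible.

\begin{thm}\label{thm: point}
Let $n\geq3$ and $\kappa\in\{-\infty,0,\dots,n-1\}$. There are a projective lc pair $(X,B)$ with $K_X+B$ Cartier, and a nef Cartier divisor $M$ on $X$, such that
\begin{enumerate}
\item[(i)] $X$ has dimension $n$, Kodaira dimension $\kappa$, and exactly one singular point;
\item[(ii)] $K_X+B+M$ is pseudo-effective but not num-effective.
\end{enumerate}
If $\kappa=-\infty$, one can arrange that $K_X+B+M$ has numerical dimension zero, and that $K_X+B+tM$ is not pseudo-effective for any $t<1$.
\end{thm}

The ranges are optimal, because $K_X+B+\bfM_X$ is big if its numerical dimension, or the Kodaira dimension of $X$, equals $n$.

\begin{rmk}
Theorem~\ref{thm: nef} shows that the Generalised Nonvanishing Conjecture of \cite{LP20} does not extend from klt to lc varieties. Theorem~\ref{thm: point} shows that the assumption of rational singularities cannot be removed from the threefold result of \cite{HL20} quoted above.

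Our varieties have non-rational singularities and are not $\QQ$-factorial, and the divisors become num-effective on a resolution. So the examples do not answer the question of Birkar and Hu, which was asked for $\QQ$-factorial varieties.
\end{rmk}

The idea of the construction is as follows. Take a surface $S$ with $q(S)=0$, an elliptic curve $C\subset S$, and a nef divisor $M_S$ whose restriction $\eta$ to $C$ is non-torsion of degree zero. On $C\times S$, the divisor $\pr_2^*M_S-\pr_1^*\eta$ has no effective multiple. To make it effective one must twist by $\pr_1^*\eta$. The divisor is trivial on the diagonal of $C\times C$, while the twist is not. We contract the diagonal on a suitable birational model. The divisor then descends, and no multiple of the twist does.

On a non-uniruled variety, the absence of a suitable twist is the only obstruction.

\begin{thm}\label{thm: criterion}
Let $(X,B+\bfM)$ be as in Conjecture~\ref{conj}, with $X$ not uniruled, and put $L=K_X+B+\bfM_X$. There are a resolution $\pi\colon W\to X$ and a contraction $f\colon W\to Z$, with general fibre $F$, such that for every $P\in\Pic^0(W)_\RR$
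\[
\pi^*L+P \text{ is $\RR$-linearly equivalent to an effective divisor}
\iff (\bfM_W+P)|_F\sim_\RR0 .
\]
Such a $P$ always exists. The divisor $L$ is num-effective if and only if $\bfM_W|_F$ lies in the image of $\Pic^0(X)_\RR\to\Pic^0(F)_\RR$.
\end{thm}

When $L$ is nef, a single lc centre can force the obstruction to vanish.

\begin{thm}\label{thm: centre}
In the situation of Theorem~\ref{thm: criterion}, assume that $L$ is nef.
\begin{enumerate}
\item[(i)] Suppose that the pull-back of $L$ to the normalization of some lc centre of $(X,B+\bfM)$ is $\RR$-linearly equivalent to an effective divisor. Then $L$ is $\RR$-linearly equivalent to an effective divisor.
\item[(ii)] If $X$ has rational singularities outside a finite set, then $L$ is num-effective.
\end{enumerate}
\end{thm}

Theorem~\ref{thm: centre} is sharp in every dimension $n\geq 3$. By Theorem~\ref{thm: point}, both parts fail without nefness. By Theorem~\ref{thm: nef}(ii), the finite set cannot be replaced by a curve.

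Theorems~\ref{thm: main}--\ref{thm: point} use only classical results. Theorems~\ref{thm: criterion} and~\ref{thm: centre} depend on the preprints \cite{OAI26a,OAI26b,OAI26c}, through the statements collected in Theorem~\ref{thm: input}.

Section~\ref{sec: pre} contains notation and standard facts. The counterexamples are constructed in Section~\ref{sec: counter}. The results on non-uniruled varieties are proved in Section~\ref{sec: positive}.

\medskip

\noindent{\bf Convention.} The ground field is $\mathbb C$, and our terminology follows \cite{KM98}. A \emph{contraction} is a surjective projective morphism of normal varieties with connected fibres. We write $G_\RR=G\otimes_\ZZ\RR$ for an abelian group $G$.

\section{Preliminaries}\label{sec: pre}

\subsection{Divisors}

Let $X$ be a normal projective variety. An $\RR$-Cartier $\RR$-divisor is \emph{$\RR$-effective} if it is $\RR$-linearly equivalent to an effective $\RR$-divisor. This property is preserved by surjective pull-back and by restriction to a general fibre of a contraction. A numerically trivial $\RR$-effective divisor is $\RR$-linearly trivial. An effective $\RR$-divisor on a smooth projective variety is called \emph{rigid} if it is the only effective $\RR$-divisor in its numerical class.

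The space of $\RR$-Cartier $\RR$-divisors modulo $\sim_\RR$ is $\Pic(X)_\RR$. A line bundle vanishes in this space exactly when it is torsion. Since $\Pic^0(X)$ has finite index in the group of numerically trivial line bundles, $\Pic^0(X)_\RR$ is the subspace of numerically trivial classes. Hence
\begin{equation}\label{eq: twist}
L\text{ is num-effective}\iff L+P\text{ is $\RR$-effective for some }P\in\Pic^0(X)_\RR .
\end{equation}
A birational morphism between smooth projective varieties induces an isomorphism on $\Pic^0$. For singular varieties this fails, which leads to the following obstruction.

\begin{lem}\label{lem: obstruction}
Let $\pi\colon W\to X$ and $\sigma\colon W\to Y$ be birational morphisms of normal projective varieties, with $W$ and $Y$ smooth. Let $\Gamma\subset Y$ be a smooth curve which is the isomorphic image of a curve $\Gamma_W\subset W$ contracted by $\pi$. If $L$ is a num-effective divisor on $X$, then there is $P\in\Pic^0(Y)_\RR$ such that $P|_\Gamma\sim_\RR0$ and $\sigma_*\pi^*L+P$ is $\RR$-effective.
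\end{lem}

\begin{proof}
Choose $P_X\in\Pic^0(X)_\RR$ with $L+P_X\sim_\RR G\geq0$. Write $\pi^*P_X\sim_\RR\sigma^*P$ with $P\in\Pic^0(Y)_\RR$. Restricting to $\Gamma_W$ gives $P|_\Gamma\sim_\RR0$. Moreover $\sigma_*\pi^*L+P\sim_\RR\sigma_*\pi^*G\geq0$.
\end{proof}

\begin{lem}\label{lem: kernel}
Let $F$ be a smooth subvariety of a smooth projective variety $W$. Let $A$ be the cokernel of $\Alb(F)\to\Alb(W)$, and let $a\colon W\to A$ be the induced morphism.
\begin{enumerate}
\item[(i)] The kernel of $\Pic^0(W)_\RR\to\Pic^0(F)_\RR$ is $a^*\Pic^0(A)_\RR$.
\item[(ii)] If $F$ is a smooth fibre of a contraction $f\colon W\to Z$ with $Z$ smooth, then this kernel is $f^*\Pic^0(Z)_\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of the exact sequence $\Alb(F)\to\Alb(W)\to A$ is exact up to a finite group, which gives (i). In (ii), the morphism $a$ contracts $F$. By the rigidity lemma it factors through a rational map $Z\dashrightarrow A$, and this map is a morphism because $Z$ is smooth. So the kernel is contained in $f^*\Pic^0(Z)_\RR$. The other inclusion is clear.
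\end{proof}

\subsection{Generalized polarized pairs}

We use the notation of \cite[Section~2]{HL20}. In a projective generalized polarized pair $(X,B+\bfM)$, the variety $X$ is normal and projective, $B$ is an effective $\RR$-divisor, and $\bfM$ is the b-divisor determined by a nef $\RR$-Cartier divisor on a higher model. The divisor $K_X+B+\bfM_X$ is required to be $\RR$-Cartier. On a log resolution $\pi\colon W\to X$ to which $\bfM$ descends, we define $B_W$ by
\[
K_W+B_W+\bfM_W=\pi^*(K_X+B+\bfM_X).
\]
The pair is \emph{generalized lc} if the coefficients of $B_W$ are at most $1$. Its \emph{lc centres} are then the images in $X$ of the components of $B_W$ with coefficient $1$, as $W$ varies.

If $(X,B)$ is a projective lc pair and $M$ is a nef Cartier divisor on $X$, then the b-divisor $\overline M$ determined by $M$ makes $(X,B+\overline M)$ a pair as in Conjecture~\ref{conj}. So each of Theorems~\ref{thm: nef} and~\ref{thm: point} implies Theorem~\ref{thm: main}.

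\subsection{Vanishing theorems}

The next two results are used only in Section~\ref{sec: positive}. The \emph{strata} of a log smooth lc pair $(W,\Phi)$ are $W$ itself and the lc centres.

\begin{thm}[Ambro, Fujino; {\cite[Theorem~6.3]{Fu11}}]\label{thm: AF}
Let $(W,\Phi)$ be a projective log smooth pair, where $\Phi$ has coefficients in $[0,1]$. Let $h\colon W\to Y$ and $g\colon Y\to U$ be morphisms of projective varieties. Let $N$ be a Cartier divisor on $W$ such that $N-(K_W+\Phi)\sim_\RR h^*H$ for an $\RR$-Cartier $\RR$-divisor $H$ on $Y$, and let $j\geq0$.
\begin{enumerate}
\item[(i)] The support of any nonzero coherent subsheaf of $R^jh_*\mo_W(N)$ contains the image of a stratum of $(W,\Phi)$.
\item[(ii)] If $H$ is $g$-ample, then $R^ig_*R^jh_*\mo_W(N)=0$ for all $i>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Hacon \cite{Ha04}; see also \cite{PP11}]\label{thm: GV}
Let $\mk$ be a coherent sheaf on an abelian variety $A$. Assume that $H^i(A',\varphi^*\mk\otimes\mathcal A)=0$ for every $i>0$, every isogeny $\varphi\colon A'\to A$ and every ample line bundle $\mathcal A$ on $A'$. Then $\mk$ is a GV-sheaf. In particular, if $\xi\in\Pic^0(A)$ and $H^1(A,\mk\otimes\xi)\neq0$, then $H^0(A,\mk\otimes\xi)\neq0$.
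\end{thm}

\section{Counterexamples in dimension at least three}\label{sec: counter}

\subsection{Contracting a boundary component}

A boundary component can be made contractible by blowing up a sufficiently ample divisor on it. This device is well known; compare \cite{Ko11}. We need a projective version which also controls the descent of line bundles.

\begin{prop}\label{prop: contraction}
Let $Y$ be a smooth projective variety, and let $D+\Delta$ be a reduced simple normal crossing divisor on $Y$ with $D$ prime. Let $q\colon D\to T$ be a contraction with $\dim T<\dim D$. Then there are a blow-up $\sigma\colon W\to Y$ along a smooth divisor of $D$, and a birational morphism $\pi\colon W\to X$ onto a normal projective variety, with the following properties. Here $D_W\cong D$ and $\Delta_W$ denote the strict transforms.
\begin{enumerate}
\item[(i)] $D_W+\Delta_W$ has simple normal crossings, and
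\[K_W+D_W+\Delta_W=\sigma^*(K_Y+D+\Delta).\]
\item[(ii)] The exceptional locus of $\pi$ is $D_W$, and $\pi|_{D_W}$ is $q$ followed by a closed embedding $T\subset X$.
\item[(iii)] A line bundle on $W$ whose restriction to $D_W$ is pulled back from $T$ is pulled back from $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a very ample divisor $H_T$ on $T$, with $H_T=0$ if $T$ is a point. Choose a very ample divisor $A$ on $Y$ such that $(A+D)|_D-q^*H_T$ is very ample and
\[
H^1(Y,A)=0,\qquad R^1q_*\mo_D(kA)=0\quad\text{for all }k\geq1 .
\]
By Serre vanishing, any large multiple of an ample divisor will do. Let $\Sigma$ be a general member of $|(A+D)|_D-q^*H_T|$, and let $\sigma$ be the blow-up of $Y$ along $\Sigma$, with exceptional divisor $G$. Then
\[
K_W=\sigma^*K_Y+G,\qquad D_W=\sigma^*D-G,\qquad \Delta_W=\sigma^*\Delta .
\]
Since $\Sigma+\Delta|_D$ has simple normal crossings on $D$, we obtain (i).

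Put $H=\sigma^*A+D_W$. Since $G|_{D_W}=\Sigma$, we have $H|_{D_W}\sim q^*H_T$. The system $|H|$ has no base points outside $D_W$. Moreover $H^1(W,H-D_W)=H^1(Y,A)=0$, so the restriction map
\[
H^0(W,H)\to H^0(D_W,q^*H_T)=H^0(T,H_T)
\]
is surjective. Hence $|H|$ is free, and it maps $D_W$ through $q$ onto an embedded copy of $T$. Let $\pi\colon W\to X$ be the contraction defined by $H$. It is birational because $H$ is big.

Let $C\not\subset D_W$ be a curve. Either $\sigma^*A\cdot C>0$, or $C$ is a fibre of $G\to\Sigma$ and $D_W\cdot C=1$. In both cases $H\cdot C>0$. Thus the positive-dimensional fibres of $\pi$ are exactly the fibres of $q$, and (ii) follows from Zariski's main theorem.

For (iii), let $\mn$ be a line bundle with $\mn|_{D_W}\cong q^*\mn_T$. The divisor $-D_W=\sigma^*A-H$ is ample on every fibre of $\pi$, so it is $\pi$-ample. Therefore $R^1\pi_*\mn(-kD_W)=0$ for $k\gg0$. For every $k\geq1$, the sheaf
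\[
\mn(-kD_W)|_{D_W}\cong\mo_D(kA)\otimes q^*\bigl(\mn_T(-kH_T)\bigr)
\]
has vanishing $R^1\pi_*$, by the choice of $A$. So the map
\[
R^1\pi_*\mn(-(k+1)D_W)\to R^1\pi_*\mn(-kD_W)
\]
is surjective, and descending induction gives $R^1\pi_*\mn(-D_W)=0$.

It follows that $\pi_*\mn\to\mn_T$ is surjective. A local generator of $\mn_T$ at a point $x\in T$ lifts to a section of $\mn$ which vanishes nowhere on $\pi^{-1}(x)$. Thus $\mn$ is trivial locally over $X$. Hence $\pi_*\mn$ is invertible and $\mn\cong\pi^*\pi_*\mn$.
\end{proof}

\begin{cor}\label{cor: descent}
In Proposition~\ref{prop: contraction}, let $M_Y$ be a nef Cartier divisor on $Y$. Assume that the line bundles defined by $(K_Y+D+\Delta)|_D$ and $M_Y|_D$ are pulled back from $T$. Put $B=\pi_*\Delta_W$. Then $K_X+B$ is Cartier, $(X,B)$ is lc, and there is a nef Cartier divisor $M$ on $X$ such that
\[
\pi^*(K_X+B)=\sigma^*(K_Y+D+\Delta),\qquad \pi^*M\sim\sigma^*M_Y .
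\]
If every fibre of $q$ maps onto an elliptic curve, then the singular locus of $X$ is $T$.
\end{cor}

\begin{proof}
Part (iii) of the proposition gives $M$, and also a Cartier divisor $N$ on $X$ with $K_W+D_W+\Delta_W\sim\pi^*N$. After adding a principal divisor to $N$, this is an equality. Pushing forward gives $N=K_X+B$, so $(X,B)$ is lc by part (i).

For the last claim, $X$ is smooth outside $T$ by part (ii). The fibre of a resolution over a smooth point is rationally chain connected, so $X$ is singular at every point of $T$.
\end{proof}

\subsection{Nef counterexamples}

We start from variants of Zariski's surface \cite[2.3.A]{La04}. Such surfaces are used in \cite[Section~3.3]{HL20} to exhibit the failure of numerical abundance.

\begin{lem}\label{lem: surface}
For each $\kappa\in\{-\infty,0,1,2\}$ there are a smooth projective surface $S$ with $\kappa(S)=\kappa$ and $H^1(S,\mo_S)=0$, a smooth elliptic curve $C\subset S$, and a nef and big Cartier divisor $M_S$, such that $K_S+C$ is nef and $M_S|_C$ is non-torsion of degree zero.

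If $\kappa=-\infty$, one can take $K_S+C\sim0$, and one can also take $\nu(M_S)=1$ instead of $M_S$ big.
\end{lem}

\begin{proof}
Choose a pair $C_0\subset S_0$ as follows.
\begin{itemize}[leftmargin=*]
\item For $\kappa=-\infty$, take a smooth cubic in $\PP^2$.
\item For $\kappa\in\{0,1\}$, take a smooth surface of bidegree $(3,\kappa+2)$ in $\PP^2\times\PP^1$, and a smooth fibre of its projection to $\PP^1$.
\item For $\kappa=2$, take a smooth plane cubic $\{l=c=0\}\subset\PP^3$ and the quintic $\{lf_4+cf_2=0\}$, where $f_i$ is a general form of degree $i$. The quintic is smooth away from the cubic by Bertini's theorem. It is smooth along the cubic because $f_4$ and $f_2$ have no common zero there.
\end{itemize}
In each case $\kappa(S_0)=\kappa$ and $H^1(S_0,\mo_{S_0})=0$. In the first case $K_{S_0}+C_0\sim0$. In the others $K_{S_0}$ is nef and $(K_{S_0}+C_0)\cdot C_0=0$, so $K_{S_0}+C_0$ is nef.

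Fix a non-torsion $\eta\in\Pic^0(C_0)$ and a very ample divisor $A_0$ with $(A_0+C_0)\cdot C_0\geq3$. Let $\tau\colon S\to S_0$ be the blow-up of the points of a reduced member of $|(A_0+C_0)|_{C_0}-\eta|$, and let $C$ be the strict transform of $C_0$. Then $K_S+C=\tau^*(K_{S_0}+C_0)$.

The big divisor $M_S=\tau^*A_0+C$ satisfies $M_S|_C\sim\eta$. It has nonnegative degree on every other curve, so it is nef. For $S_0=\PP^2$ the construction also works with $A_0=0$. Then nine points are blown up, and $M_S=C$ has numerical dimension one.
\end{proof}

In the simplest case, the next proof blows up $E\times\PP^2$ along curves in $E\times E$. Blow-ups of this kind are used in \cite[Section~4]{BFPT24} to construct non-isotrivial Albanese morphisms.

\begin{proof}[Proof of Theorem~\ref{thm: nef}]
\noindent{\bf Step 1.} We construct $X$ and $M$.

Take $S$, $C$ and $M_S$ from Lemma~\ref{lem: surface}. Let $E$ be a copy of $C$ with a chosen origin, and put $\eta=M_S|_C\in\Pic^0(E)$. Let $V$ be a product of $n-3$ smooth curves of genus one or two, so that $V$ is a point when $n=3$. Let $M_V$ be a nef Cartier divisor on $V$. Define
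\[
Y=E\times S\times V,\qquad D=E\times C\times V,\qquad M_Y=-\pr_1^*\eta+\pr_2^*M_S+\pr_3^*M_V .
\]
We can choose $S$ and $V$ so that $\kappa(Y)=\kappa(S)+\kappa(V)=\kappa$. The divisors $M_Y$ and $K_Y+D\sim\pr_2^*(K_S+C)+\pr_3^*K_V$ are nef.

Consider the elliptic fibration
\[
q\colon D\to T=E\times V,\qquad q(x,y,v)=(y-x,v).
\]
Since $\eta$ has degree zero, its pull-back under $(x,y)\mapsto y-x$ is $\pr_2^*\eta-\pr_1^*\eta$. Hence $M_Y|_D$ is pulled back from $T$. The same holds for $(K_Y+D)|_D=K_D\sim\pr_3^*K_V$.

Apply Corollary~\ref{cor: descent} with $\Delta=0$. We obtain birational morphisms $\sigma\colon W\to Y$ and $\pi\colon W\to X$, where $X$ is a projective lc variety with singular locus $T$. The divisors $K_X$ and $M$ are nef and Cartier, with
\[
\pi^*K_X=\sigma^*(K_Y+D),\qquad\pi^*M\sim\sigma^*M_Y .
\]

\medskip
\noindent{\bf Step 2.} Fix $v_0\in V$, and let $\Gamma=\{(x,x,v_0)\mid x\in E\}\subset D$. We prove the following.

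\medskip
\noindent{\bf Claim.} Let $t>0$, and let $L_Y$ be $\RR$-linearly equivalent to the sum of $-t\pr_1^*\eta$ and an $\RR$-divisor pulled back from $S\times V$. If $P\in\Pic^0(Y)_\RR$ and $P|_\Gamma\sim_\RR0$, then $L_Y+P$ is not $\RR$-effective.

\medskip
Since $\Pic^0(S)=0$, we can write $P=\pr_1^*P_E+\pr_3^*P_V$. The curve $\Gamma$ maps isomorphically onto $E$ and maps to a point of $V$. Hence $P_E\sim_\RR0$. So $L_Y+P$ restricts to $-t\eta$ on every fibre of $Y\to S\times V$. If $L_Y+P$ were $\RR$-effective, restriction to a general fibre would give $t\eta\sim_\RR0$. This is impossible because $\eta$ is not torsion, and the claim follows.

The curve $\Gamma$ is a fibre of $q$, so its copy in $D_W$ is contracted by $\pi$. The claim applies to
\[
\sigma_*\pi^*(K_X+tM)\sim_\RR K_Y+D+tM_Y .
\]
By Lemma~\ref{lem: obstruction}, $K_X+tM$ is not num-effective.

\medskip
\noindent{\bf Step 3.} We prove the two additional statements.

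For (i), take $K_S+C\sim0$ and let $V$ be a product of elliptic curves. Then $K_X\sim0$. We have $\nu(M)=\nu(M_S)+\nu(M_V)$, where $\nu(M_S)\in\{1,2\}$ and $\nu(M_V)\in\{0,\dots,n-3\}$ can be chosen freely.

For (ii), take $\kappa(S)=\kappa$, let $V$ be a product of elliptic curves, and put $M_V=0$. Then Step 1 also works with $T=E$ and $q(x,y,v)=y-x$. The curve $\Gamma$ still lies in a fibre of $q$, so Step 2 is unchanged.
\end{proof}

\begin{rmk}
The effective nonvanishing theorem of \cite[Section~3.2]{HL20} does not extend to threefolds either. Run the construction with $n=3$ and $S$ rational, but with $\eta$ of finite order $N$. Then $K_X\sim0$, and $M$ is nef and Cartier.

Every numerically trivial line bundle on $W$ comes from $\Pic^0(E)$. Restricting to $\Gamma$ shows that every numerically trivial line bundle on $X$ is trivial. As in Step 2, if $m(K_X+M)$ is numerically equivalent to an effective Cartier divisor, then $m\eta\sim0$. So $N$ divides $m$, and $N$ is arbitrary.
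\end{rmk}

\subsection{Counterexamples with one singular point}

If the adjoint divisor is not required to be nef, any elliptic curve on which the nef part is trivial can be used.

\begin{lem}\label{lem: curve}
Let $Y$ be a smooth projective variety of dimension $n\geq3$, let $\Gamma\subset Y$ be a smooth elliptic curve, and let $M_Y$ be a nef Cartier divisor with $M_Y|_\Gamma\sim0$. Then there are a projective lc pair $(X,B)$ with $K_X+B$ Cartier, a nef Cartier divisor $M$ on $X$, and birational morphisms $\pi\colon W\to X$ and $\sigma\colon W\to Y$ from a smooth projective variety, such that
\begin{enumerate}
\item[(i)] $X$ has exactly one singular point $x$;
\item[(ii)] some curve in $\pi^{-1}(x)$ maps isomorphically onto $\Gamma$;
\item[(iii)] $\pi^*M\sim\sigma^*M_Y$ and $\pi^*(K_X+B)=\sigma^*K_Y+\Xi$, where $\Xi$ is effective and $\sigma$-exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
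For $0\leq k\leq n-1$ we construct a smooth model $Y_k\to Y$, a simple normal crossing divisor $\Delta_k=S_1+\dots+S_k$ lying over $\Gamma$, and a curve $\Gamma_k\subset S_1\cap\dots\cap S_k$ mapping isomorphically onto $\Gamma$. We start with $Y_0=Y$ and $\Gamma_0=\Gamma$.

Let $k\leq n-2$. Let $N$ be the normal bundle of $\Gamma_k$ in $Y_k$, and let $N'\subset N$ be its normal bundle in $S_1\cap\dots\cap S_k$, with $N'=N$ if $k=0$. The rank of $N'$ is $n-1-k\geq1$. Let $Y_{k+1}$ be the blow-up of $\Gamma_k$. Its exceptional divisor $S_{k+1}$ is the bundle of lines in $N$. Together with the strict transforms of $S_1,\dots,S_k$, it forms a simple normal crossing divisor $\Delta_{k+1}$. The intersection of all $k+1$ components is the bundle of lines in $N'$. Since $\Gamma_k$ is a curve, $N'$ has a line subbundle, and this defines $\Gamma_{k+1}$.

The curve $\Gamma_{n-1}$ is a stratum of $\Delta_{n-1}$. By adjunction,
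\[
(K_{Y_{n-1}}+\Delta_{n-1})|_{\Gamma_{n-1}}\sim K_{\Gamma_{n-1}}\sim0 .
\]
Let $Y'\to Y_{n-1}$ be the blow-up of $\Gamma_{n-1}$, with exceptional divisor $D$, and let $\Delta$ be the strict transform of $\Delta_{n-1}$. Then $K_{Y'}+D+\Delta$ is the pull-back of $K_{Y_{n-1}}+\Delta_{n-1}$, so it is trivial on $D$. The pull-back of $M_Y$ is also trivial on $D$.

Apply Corollary~\ref{cor: descent} to $(Y',D+\Delta)$ with $T$ a point, and let $\sigma$ be the composite $W\to Y'\to Y$. The projective bundle $D\to\Gamma$ has a section, so (i) and (ii) hold. The difference between $K_{Y'}+D+\Delta$ and the pull-back of $K_Y$ is effective and lies over $\Gamma$. Since $n\geq3$, the curve $\Gamma$ has codimension at least two, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: point}]
\noindent{\bf Case 1:} $\kappa\geq0$. Take $Y$, $\Gamma$ and $M_Y$ from the proof of Theorem~\ref{thm: nef}. Then $M_Y|_\Gamma\sim0$, so Lemma~\ref{lem: curve} applies. For $L=K_X+B+M$ we get
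\begin{equation}\label{eq: pullback}
\pi^*L\sim\sigma^*(K_Y+M_Y)+\Xi .
\end{equation}
Since $\kappa(Y)\geq0$ and $M_Y$ is nef, $L$ is pseudo-effective. The Claim in that proof applies to $\sigma_*\pi^*L\sim K_Y+M_Y$. By Lemma~\ref{lem: obstruction}, $L$ is not num-effective.

\medskip
\noindent{\bf Case 2:} $\kappa=-\infty$. Let $\eta$ be a non-torsion line bundle of degree zero on an elliptic curve $E$. The ruled surface $R=\PP_E(\mo_E\oplus\eta)$ has disjoint sections $C_0$ and $C_1$ of self-intersection zero with $-K_R\sim C_0+C_1$. We label them so that $C_1-C_0$ is linearly equivalent to the pull-back of $\eta$. Let $H$ be a hyperplane in $\PP^{n-2}$, and put
\[
Y=R\times\PP^{n-2},\qquad \Gamma=C_0\times\{\mathrm{pt}\},\qquad M_Y=2\pr_1^*C_1+(n-1)\pr_2^*H .
\]
Then $M_Y$ is nef and $M_Y|_\Gamma\sim0$. Moreover $K_Y+M_Y\sim p^*\eta$, where $p\colon Y\to E$ is the projection.

Apply Lemma~\ref{lem: curve}, and put $L=K_X+B+M$. By \eqref{eq: pullback}, $\pi^*L$ is numerically equivalent to the effective $\sigma$-exceptional divisor $\Xi$. So $L$ is pseudo-effective of numerical dimension zero.

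We have $\Pic^0(Y)=p^*\Pic^0(E)$, so the only $P\in\Pic^0(Y)_\RR$ with $P|_\Gamma\sim_\RR0$ is $P=0$. Since $\sigma_*\pi^*L\sim p^*\eta$ is not $\RR$-effective, Lemma~\ref{lem: obstruction} shows that $L$ is not num-effective.

Finally, $\sigma_*\pi^*(K_X+B+tM)\equiv(t-1)M_Y$ is not pseudo-effective for $t<1$. Hence neither is $K_X+B+tM$.
\end{proof}

\section{Numerical nonvanishing for non-uniruled varieties}\label{sec: positive}

In this section $(X,B+\bfM)$ is a projective generalized lc pair of dimension $n$, and $X$ is not uniruled. We write $L=K_X+B+\bfM_X$ and $\bfM=\sum_j\mu_j\bfM_j$, where $\mu_j>0$ and the $\bfM_j$ are nef Cartier b-divisors. We use the following results.

\begin{thm}[OpenAI]\label{thm: input}
\leavevmode
\begin{enumerate}
\item[(i)] A projective $\QQ$-factorial generalized klt $\QQ$-pair with pseudo-effective adjoint divisor admits an MMP which terminates with a minimal model \textup{(\cite[Theorem~1.1 and Section~3.3]{OAI26b})}.
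\item[(ii)] If $(Y,\Theta)$ is a projective lc $\QQ$-pair and $K_Y+\Theta$ is nef, then $K_Y+\Theta$ is semiample \textup{(\cite[Theorem~1.1]{OAI26a})}.
\item[(iii)] Let $(Y,\Theta)$ be a projective klt $\QQ$-pair with $K_Y+\Theta$ pseudo-effective, and let $N$ be a nef $\QQ$-Cartier divisor on $Y$. If $K_Y+\Theta+N$ is nef, then it is numerically equivalent to a semiample $\QQ$-divisor \textup{(\cite[Theorem~1.1]{OAI26c})}.
\end{enumerate}
\end{thm}

For a log resolution $\pi\colon W\to X$ of $(X,B)$ to which the $\bfM_j$ descend, let $\Delta_W$ be the sum of $\pi_*^{-1}B$ and all the $\pi$-exceptional prime divisors. Then $\Delta_W-B_W$ is effective and $\pi$-exceptional. The divisor $K_W$ is pseudo-effective by \cite{BDPP13}. By Theorem~\ref{thm: input}(i) and (ii), we can therefore fix an effective $\QQ$-divisor $\Omega_W\sim_\QQ K_W$.

\subsection{The obstruction to numerical nonvanishing}

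The first step of the next proof, and the numerical descent of nef divisors, follow the approach of \cite{LP20}.

\begin{prop}\label{prop: fibration}
There are a log resolution $\pi\colon W\to X$ as above, dominating any given resolution, and a contraction $f\colon W\to Z$ onto a smooth projective variety, with general fibre $F$, such that:
\begin{enumerate}
\item[(i)] every effective $\RR$-divisor supported on $(\Omega_W+\Delta_W)|_F$ is rigid on $F$;
\item[(ii)] $\bfM_W\sim_\RR f^*M_Z+\alpha$, where $M_Z$ is nef and $\alpha\in\Pic^0(W)_\RR$;
\item[(iii)] $K_W+\Delta_W+f^*M_Z\sim_\RR f^*H+G$, where $H$ is big and $G\geq0$;
\item[(iv)] if $L$ is nef, then $K_W+B_W\sim_\RR f^*Q$ for an $\RR$-divisor $Q$ on $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $W$, put $\Theta_W=\frac12\Supp\Delta_W$ and $N_W=\sum_j\bfM_{j,W}$. Let $c=2n+1$.

\medskip
\noindent{\bf Step 1.} We construct the fibration.

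Fix one such resolution $W_0$, dominating the given one. By Theorem~\ref{thm: input}(i), there is a terminating $(K_{W_0}+\Theta_{W_0}+cN_{W_0})$-MMP $W_0\dashrightarrow X'$.

The first ray of this MMP is $(K_{W_0}+\Theta_{W_0})$-negative, since $N_{W_0}$ is nef. So it contains a curve $C$ with $(K_{W_0}+\Theta_{W_0})\cdot C\geq-2n$. As $N_{W_0}$ is Cartier and $c>2n$, we get $N_{W_0}\cdot C=0$. Thus the transform of $N_{W_0}$ is again nef and Cartier, and the argument repeats at every step.

On $X'$, the pair $(X',\Theta')$ is klt, $K_{X'}+\Theta'$ is pseudo-effective, and $N'$ is nef. Theorem~\ref{thm: input}(iii) gives a contraction $g\colon X'\to Z'$ and an ample $\QQ$-divisor $H'$ with
\[
K_{X'}+\Theta'+cN'\equiv g^*H' .
\]

Let $Z\to Z'$ be any resolution, and let $H_0$ be the pull-back of $H'$. Let $W$ be any log resolution dominating $W_0$ for which $\rho\colon W\to X'$ and $f\colon W\to Z$ are morphisms. The pair $(W_0,\Theta_{W_0})$ is canonical by \cite[Corollary~2.31]{KM98}, and the MMP extracts no divisors. Hence
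\begin{equation}\label{eq: model}
K_W+\Theta_W+cN_W\equiv f^*H_0+\Xi,
\end{equation}
where $\Xi$ is effective and $\rho$-exceptional.

\medskip
\noindent{\bf Step 2.} We prove (i), and show that each $\bfM_{j,W}$ is numerically trivial on $F$. We show the same for $\pi^*L$ when $L$ is nef.

We may assume that $d=\dim F>0$. The fibre $F$ maps birationally onto a normal fibre $F'$ of $g$. Let $A$ be the pull-back to $F$ of an ample divisor on $F'$. An effective $\RR$-divisor on $F$ has degree zero against $A^{d-1}$ if and only if it is exceptional over $F'$. By the negativity lemma, two numerically equivalent exceptional divisors coincide. So every effective $\RR$-divisor of degree zero is rigid. Also, a nef divisor of degree zero is numerically trivial, because $A$ is nef and big.

Since $F$ is general, $\Xi|_F$ is exceptional over $F'$. By \eqref{eq: model},
\[
\Bigl(\Omega_W+\Theta_W+c\sum_j\bfM_{j,W}\Bigr)\Big|_F\cdot A^{d-1}=0 .
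\]
Each summand has nonnegative degree, so each has degree zero. This proves (i) and shows that $\bfM_{j,W}|_F\equiv0$. As $\Supp B_W\subset\Supp\Theta_W$, the divisor $\pi^*L|_F$ also has degree zero. It is therefore numerically trivial if $L$ is nef.

\medskip
\noindent{\bf Step 3.} We prove (ii)--(iv).

By \cite[Lemma~3.1]{LP20}, a nef $\RR$-divisor that is numerically trivial on the general fibre of a contraction becomes numerically equivalent to a pull-back, after passing to higher smooth models of the source and the target. So we can choose $Z$ and $W$ in Step 1 such that $\bfM_{j,W}\equiv f^*M_{j,Z}$ for all $j$, and such that $\pi^*L\equiv f^*L_Z$ if $L$ is nef. The $M_{j,Z}$ are nef. Put $M_Z=\sum_j\mu_jM_{j,Z}$ and $N_Z=\sum_jM_{j,Z}$. Then (ii) holds.

By \eqref{eq: model}, the divisor
\[
\beta=\Omega_W+\Theta_W+cf^*N_Z-f^*H_0-\Xi
\]
is numerically trivial. By (i), $(\Omega_W+\Theta_W)|_F=\Xi|_F$, so $\beta|_F\sim_\RR0$. By Lemma~\ref{lem: kernel}, $\beta$ comes from $\Pic^0(Z)_\RR$. Thus
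\[
K_W+\Theta_W+cf^*N_Z\sim_\RR f^*H_1+\Xi
\]
for a big $\RR$-divisor $H_1\equiv H_0$. For $0<\epsilon\ll1$, the divisor $K_W+\Delta_W+f^*M_Z$ is then $\RR$-linearly equivalent to
\[
f^*\Bigl(\epsilon H_1+\sum_j(\mu_j-\epsilon c)M_{j,Z}\Bigr)+\epsilon\,\Xi+(1-\epsilon)\Omega_W+(\Delta_W-\epsilon\Theta_W).
\]
The divisor on $Z$ is big and the other terms are effective. This proves (iii).

If $L$ is nef, then $K_W+B_W\equiv f^*(L_Z-M_Z)$. So the effective divisors $(\Omega_W+\Delta_W)|_F$ and $(\Delta_W-B_W)|_F$ are numerically equivalent. By (i) they are equal, and hence $(K_W+B_W)|_F\sim_\RR0$. Now (iv) follows from Lemma~\ref{lem: kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Take any $\pi$ and $f$ as in Proposition~\ref{prop: fibration}, and let $P\in\Pic^0(W)_\RR$. Put
\[
L_P=K_W+\Delta_W+\bfM_W+P=\pi^*L+P+(\Delta_W-B_W).
\]
If $L_P\sim_\RR G'\geq0$, then $G'\geq\Delta_W-B_W$ by the negativity lemma. So $\pi^*L+P$ is $\RR$-effective if and only if $L_P$ is. Note also that $\bfM_W|_F\sim_\RR\alpha|_F$.

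Suppose that $(\alpha+P)|_F\sim_\RR0$. By Lemma~\ref{lem: kernel}, $\alpha+P\sim_\RR f^*P_Z$ with $P_Z\equiv0$. Then $L_P\sim_\RR f^*(H+P_Z)+G$. This is $\RR$-effective because $H+P_Z$ is big.

Conversely, suppose that $L_P\sim_\RR G'\geq0$. On a general fibre we have
\[
G'|_F\sim_\RR(\Omega_W+\Delta_W)|_F+(\alpha+P)|_F .
\]
Rigidity gives $G'|_F=(\Omega_W+\Delta_W)|_F$, so $(\alpha+P)|_F\sim_\RR0$. By Lemma~\ref{lem: kernel}, this condition does not depend on the smooth fibre $F$.

This proves the equivalence, and $P=-\alpha$ satisfies its two conditions. The last assertion follows from \eqref{eq: twist}.
\end{proof}

\subsection{Nonvanishing from log canonical centres}

By \cite[Theorem~1.5]{BFPT24}, the lc centres of an lc pair with nef anti-log canonical divisor dominate its Albanese variety. We need a relative statement of this kind, which allows negative coefficients and vertical centres.

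\begin{lem}\label{lem: albanese}
Let $f\colon W\to Z$ be a contraction of smooth projective varieties, with general fibre $F$. Let $B_W$ be an $\RR$-divisor with simple normal crossing support and coefficients at most $1$, such that $K_W+B_W\sim_\RR f^*Q$. Put $R=\lceil-B_W^{<1}\rceil$, and assume that $R|_F$ is rigid.

Let $S$ be a component of $B_W^{=1}$, and let $F_S$ be a general fibre of the Stein factorization of $S\to f(S)$. If a morphism $a\colon W\to A$ to an abelian variety maps $F_S$ to a point, then it maps $F$ to a point.
\end{lem}

\begin{proof}
Put $h=(f,a)\colon W\to Z\times A$ and $\Lambda=h(S)$. By the rigidity lemma, $\Lambda\to f(S)$ is generically finite.

Suppose that $a(F)$ is not a point. Then $\dim h(W)>\dim Z$, so $h(W)\neq\Lambda$. Moreover, there is $\xi\in\Pic^0(A)$ such that $a^*\xi$ is not torsion on $F$. By Lemma~\ref{lem: kernel}, it is not torsion on any smooth fibre.

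Blow up the strata of $B_W^{=1}$ in order of increasing dimension, and replace $B_W$ by its crepant pull-back. This replaces $R$ by its pull-back, so the hypotheses are preserved. A new stratum corresponds to a flag of old strata, and maps onto the smallest member of the flag. It lies in the new component corresponding to that member. Thus every stratum of $B_W^{=1}$ now lies in a component of $B_W^{=1}$ with the same image under $h$.

Let $T$ be the sum of the components of $B_W^{=1}$ mapped into $\Lambda$, and put $\Phi=\{B_W\}+B_W^{=1}-T$. Then $h(T)=\Lambda$, no stratum of $(W,\Phi)$ is mapped into $\Lambda$, and
\[
R-T-(K_W+\Phi)=-(K_W+B_W)\sim_\RR-f^*Q .
\]
The connecting map $h_*\mo_T(R)\to R^1h_*\mo_W(R-T)$ has image supported on $\Lambda$. By Theorem~\ref{thm: AF}(i) it is zero. We obtain an exact sequence
\begin{equation}\label{eq: exact}
0\to h_*\mo_W(R-T)\to h_*\mo_W(R)\to h_*\mo_T(R)\to0 .
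\end{equation}

Since $\Lambda\to f(S)$ is generically finite, the direct image on $Z$ of $\pr_2^*\xi|_\Lambda$ is nonzero. Choose a Cartier divisor $H$ on $Z$ so ample that $H-Q$ is ample and $(\pr_1^*H+\pr_2^*\xi)|_\Lambda$ has a nonzero section. The effective divisor $R$ has no component in common with $T$, so $\mo_\Lambda\subset h_*\mo_T(R)$. Hence
\begin{equation}\label{eq: section}
H^0\bigl(T,\mo_T(R+f^*H+a^*\xi)\bigr)\neq0 .
\end{equation}

Put $\mathcal G=h_*\mo_W(R-T+f^*H)$ and $\mk=\pr_{2*}\mathcal G$. By Theorem~\ref{thm: AF}(ii), $R^i\pr_{2*}\mathcal G=0$ for $i>0$. Let $\varphi\colon A'\to A$ be an isogeny, and let $\mathcal A$ be an ample line bundle on $A'$. Apply Theorem~\ref{thm: AF}(ii) to the components of the \'etale cover $W\times_AA'$ of $W$ and their morphisms to $Z\times A'$. With flat base change and the Leray spectral sequence, this gives
\[
H^i(A',\varphi^*\mk\otimes\mathcal A)=0\quad\text{for }i>0 .
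\]
So Theorem~\ref{thm: GV} applies to $\mk$.

Twist \eqref{eq: exact} by $\pr_1^*H+\pr_2^*\xi$ and take cohomology. By \eqref{eq: section}, at least one of the groups
\[
H^0(W,R+f^*H+a^*\xi),\qquad H^1(A,\mk\otimes\xi)
\]
is nonzero. If the second is nonzero, then so is $H^0(A,\mk\otimes\xi)$, which is a subspace of the first. Thus the first group is nonzero in any case.

It follows that $(R+a^*\xi)|_F$ is linearly equivalent to an effective divisor on a general fibre $F$. This divisor equals $R|_F$ by rigidity. Hence $a^*\xi|_F$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: centre}]
(i) Let $V$ be the given lc centre. Choose $W$ in Proposition~\ref{prop: fibration} so that some component $S$ of $B_W^{=1}$ maps onto $V$. Then $\pi^*L|_S$ is $\RR$-effective. By parts (ii) and (iv) of the proposition,
\[
\pi^*L\sim_\RR f^*(Q+M_Z)+\alpha .
\]
Let $F_S$ be a general fibre of the Stein factorization of $S\to f(S)$. Then $\alpha|_{F_S}$ is $\RR$-effective and numerically trivial, so $\alpha|_{F_S}\sim_\RR0$.

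Let $A$ be the cokernel of $\Alb(F_S)\to\Alb(W)$, with induced morphism $a\colon W\to A$. By Lemma~\ref{lem: kernel}(i), $\alpha\in a^*\Pic^0(A)_\RR$. The divisor $\lceil-B_W^{<1}\rceil$ is supported on $\Delta_W$, so its restriction to $F$ is rigid. By Lemma~\ref{lem: albanese}, $a(F)$ is a point. Therefore $\bfM_W|_F\sim_\RR\alpha|_F\sim_\RR0$. Theorem~\ref{thm: criterion}, with $P=0$, shows that $L$ is $\RR$-effective.

\medskip
(ii) Let $U\subset X$ be the locus of rational singularities, so that $X\setminus U$ is finite. If some lc centre is a point, then (i) applies. We may thus assume that every lc centre meets $U$. We show that the Albanese morphism of $W$ then factors through $X$.

Let $g\colon(X',B'+\bfM)\to(X,B+\bfM)$ be a $\QQ$-factorial generalized dlt modification \cite[Proposition~3.9]{HLi22}. A rational map to an abelian variety is defined at every rational singularity. So we have a morphism $a\colon X'\to\Alb(W)$, and over $U$ it factors through $g$.

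Let $N$ be the pull-back to $X'$ of an ample divisor on $\Alb(W)$. For a sufficiently ample divisor $H$ on $X$, the system $|g^*H-N|$ is free over $U$. A general member $G$ therefore contains no lc centre of $(X',B'+\bfM)$. For $0<\epsilon\ll1$, the pair $(X',B'+\epsilon G+\bfM)$ is generalized lc, and
\[
K_{X'}+B'+\epsilon G+\bfM_{X'}\equiv_X-\epsilon N .
\]
By the cone theorem for generalized lc pairs \cite[Theorem~1.3]{HaL23}, every extremal ray over $X$ on which this divisor is negative is spanned by a rational curve. But $a$ contracts every rational curve, so there is no such ray. Thus both $N$ and $-N$ are nef over $X$. Hence $a$ contracts the fibres of $g$, and it factors through $X$.

It follows that $\Pic^0(X)\to\Pic^0(W)$ is surjective. By Theorem~\ref{thm: criterion}, $L$ is num-effective.
\end{proof}

\end{document}
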